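\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\dv}{\mathop{\mathrm{div}}}
\newcommand{\Hom}{\mathop{\mathrm{Hom}}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}

\title{\bf A note on common zeroes of eigenfunctions\\
and the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u,v$ be Laplace--Beltrami eigenfunctions with the same eigenvalue
$\lambda>0$ on a closed connected manifold $M$. Gichev proved that they
vanish together somewhere if $H^1(M)=0$. We deduce this from the second
derivative test: otherwise, some linear combination of $u$ and $v$ would
have a positive local minimum. The argument involves no integration by
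parts and no computation with the Laplacian. We also give a short proof
of his converse for homogeneous $M$.
\end{abstract}

\section{Introduction}
Throughout, $M$ is a smooth compact connected Riemannian manifold without
boundary, orientable or not, and $H^1(M)$ is its first de Rham cohomology
space. We write $\Delta=\dv\mathrm{grad}$ and
\[
E_\lambda=\{u\in C^2(M,\bbR):\ \Delta u+\lambda u=0\}.
\]
Our aim is a simple proof of the following theorem of Gichev
\cite[Theorem~1]{Gi}.

\begin{theorem}\label{main}
\begin{itemize}
\item[\rm(1)] If $H^1(M)=0$ and $\lambda\neq0$, then any two functions
$u,v\in E_\lambda$ have a common zero.
\item[\rm(2)] If $H^1(M)\neq0$ and a compact Lie group acts on $M$
transitively by isometries, then for some $\lambda>0$ there are
$u,v\in E_\lambda$ which have no common zero.
\end{itemize}
\end{theorem}

The proof of (1) in \cite{Gi} finds a cycle in the incidence graph of the
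nodal domains. It relies on the variational characterization of the first
Dirichlet eigenvalue and on Aronszajn's unique continuation theorem.
Another proof, which uses a flow and which we recall as due to
H.~Donnelly, is discussed in the appendix to \cite{MS}. Assertion (1) also
follows from a theorem of Schwartzman on Schr\"odinger operators
\cite{Sc}.

The simplest earlier proof known to us, and the closest to ours, is that
of Luan and Tam \cite[Lemma~3.1]{LT}. Assuming that there is no common
zero, they write $u+iv=re^{i\theta}$ and separate the real and imaginary
parts of the equation in these variables. The imaginary part gives
$\dv(r^2\,\mathrm{grad}\,\theta)=0$, and integration by parts shows that
$\theta$ is constant. The real part then becomes $\Delta r=-\lambda r$,
and a second integration gives a contradiction.

We start from the same polar form but omit all the subsequent steps; in
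particular, no equation for $r$ or $\theta$ is needed. Apart from
linearity, the only property of $\Delta$ that we use is the second
derivative test: $\Delta w\geq0$ at a local minimum of $w$. So the proof
applies without change to operators for which integration by parts and
the strong maximum principle are unavailable.

\begin{corollary}\label{gen}
Suppose $H^1(M)=0$. Let $L$ be an operator on $M$ which has the local form
$\sum a^{jk}\partial_j\partial_k+\sum b^j\partial_j$, with real, possibly
discontinuous, coefficients and a positive semidefinite symmetric matrix
$(a^{jk})$. Let $\lambda$ be any positive function on $M$. Then any two
real $C^2$ solutions of $Lu+\lambda u=0$ have a common zero.
\end{corollary}

The main step is a remark on continuous functions, which we have not
found in the literature.

\begin{lemma}\label{key}
Let $r>0$ and $\theta$ be continuous real functions on a nonempty compact
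space. Then, for some $c\in\bbR$, the function $w=r\sin(\theta+c)$ has a
positive local minimum.
\end{lemma}

Here is the picture, in the spirit of the classical barrier arguments.
The points with polar coordinates $(r,\theta)$ form a compact set on the
Riemann surface of the logarithm. Draw a ray from the origin which just
misses this set on the side of small $\theta$. In the quadrant adjacent
to the ray, $w$ is the distance to the ray, and we take the point of the
set for which it is least. It is essential that $\theta$ be
single-valued: on the circle $\bbR/2\pi\bbZ$, all local minima of the
functions $\sin(t+c)$ are negative.

For (2), we begin with an invariant closed 1-form, as in \cite{Gi}. We
choose it with periods in $2\pi\bbZ$ and exponentiate its integral. This
is the classical Abel--Jacobi construction, and the averaging which makes
the form invariant goes back to \'E.~Cartan. It replaces the covering
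groups and the structure theory of compact Lie groups used in \cite{Gi}.

\section{Proof of results}

\begin{proof}[Proof of Lemma~\ref{key}]
Let $p$ be a minimum point of $\theta$. Choose $c$ so that
$\varepsilon=\theta(p)+c$ lies in $(0,\frac\pi2)$ and is so small that
$w(p)=r(p)\sin\varepsilon<\min r$. The compact set
\[
K=\{\theta+c\leq\tfrac\pi2\}
\]
contains $p$, and $w>0$ on $K$ because
$\varepsilon\leq\theta+c\leq\frac\pi2$ there. Let $q$ be a minimum point
of $w$ on $K$. Then $w(q)\leq w(p)<r(q)$, whence
$\theta(q)+c\neq\frac\pi2$. Thus $q$ lies in the open set
$\{\theta+c<\frac\pi2\}\subseteq K$, and $w(q)>0$ is a local minimum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
1) We may assume $\lambda>0$, since $E_\lambda=\{0\}$ for
$\lambda<0$.\footnote{Otherwise, some $u\in E_\lambda$ has a positive
maximum, at which $0\geq\Delta u=-\lambda u>0$.}
Suppose that $f=u+iv$ has no zero. Since $H^1(M)=0$, we can write
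$f=re^{i\theta}$ with continuous real functions $r>0$ and
$\theta$.\footnote{This standard fact holds for every continuous $f$
without zeroes. If $f$ is smooth, then the closed form $df/f$ equals $dh$
for some complex function $h$. Hence $fe^{-h}$ is a nonzero constant, and
$f=e^h$ after a constant is added to $h$. In general, apply this to a
smooth $f_1$ with $|f_1/f-1|<1$ and subtract the principal logarithm of
$f_1/f$.}
By Lemma~\ref{key}, one of the functions
\[
w=r\sin(\theta+c)=u\sin c+v\cos c\in E_\lambda
\]
has a positive local minimum, say at $q$. This is absurd:
\begin{equation}\label{test}
0\leq\Delta w(q)=-\lambda w(q)<0.
\end{equation}

2) Let $G$ be the identity component of the given group; it is transitive
because $M$ is connected. By de Rham's theorem, taking periods identifies
$H^1(M)$ with $\Hom(H_1(M,\bbZ),\bbR)$. The group $H_1(M,\bbZ)$ is
finitely generated, so there is a closed real 1-form $\alpha$ whose
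periods lie in $2\pi\bbZ$ and are not all zero. Average it with respect
to the Haar probability measure:
\[
\eta=\int_G g^*\alpha\,dg.
\]
The form $\eta$ is closed and invariant. Each $g\in G$ is homotopic to
the identity, so $\eta$ has the same periods as $\alpha$; in particular,
$\eta\neq0$. Identify 1-forms with vector fields by means of the metric.
The functions $|\eta|^2$ and $\dv\eta$ are invariant, hence constant. The
first is a number $\lambda>0$. The second is zero, since its integral
over $M$ vanishes. Fix $o\in M$ and set
\[
f(x)=\exp\Big(i\int_o^x\eta\Big).
\]
Owing to the choice of the periods, this does not depend on the path.
We have $df=if\eta$, and therefore
\[
\Delta f=\dv(if\eta)=(i\dv\eta-|\eta|^2)f=-\lambda f.
\]
Thus $u=\Re f$ and $v=\Im f$ belong to $E_\lambda$, and $u^2+v^2=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gen}]
At a local minimum $q$ of a $C^2$ function $w$, the first derivatives
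vanish and the Hessian is positive semidefinite. Hence $Lw(q)\geq0$, and
the proof of (1) goes through with $L$ and $\lambda(q)$ in place of
$\Delta$ and $\lambda$ in (\ref{test}).
\end{proof}

\end{document}
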